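\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof of the Frobenius Theorem\\ for Log-Lipschitz Subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao proved that a log-Lipschitz tangent subbundle which is involutive in the sense of distributions is locally straightened by a homeomorphism $\Phi(u,v)$ with $\Phi,\Phi^{-1},\partial_u\Phi\in C^{0,1-\eps}$. We give a short self-contained proof, which also covers the little log-Lipschitz case. One integration by parts replaces the paraproduct calculus, and one linear ODE along rays replaces the commutation of rough flows. With a time-dependent mollification scale, the same argument integrates involutive Osgood subbundles of class $C^{0,\alpha}$, $\alpha>\frac12$.
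\end{abstract}

\tableofcontents

\section{Introduction}

A smooth subbundle $\V\le TM$ of rank $r$ is \textbf{involutive} when its sections are closed under the Lie bracket. By the Frobenius theorem, $M$ then has local parameterizations $\Phi(u,v)$, with $u\in\R^r$, whose slices $v=\text{const}$ are integral manifolds of $\V$.

Yao \cite{Yao} showed that this remains true for log-Lipschitz subbundles, although their sections may be nowhere differentiable, and found the sharp regularity of $\Phi$. The purpose of this paper is to prove that theorem by elementary calculus.

\subsection{The main result}

For a bounded map $f$ on an open subset of $\R^n$, put
\[
\omega_f(\delta):=\sup\{|f(z)-f(z')|:|z-z'|\le\delta\}.
\]
We call $f$ \textbf{log-Lipschitz} if $\omega_f(\delta)=O(\delta\log\frac1\delta)$ as $\delta\to0$, and \textbf{little log-Lipschitz} if $\omega_f(\delta)=o(\delta\log\frac1\delta)$. A tangent subbundle has one of these regularities if near each point it has a basis whose coefficients in a chart do. H\"older regularity on a $C^{1,1}$-manifold $M$, or on $TM$, is also read in charts, whose transition maps are locally Lipschitz.

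We write $B^n(\rho)$ for the open ball of radius $\rho$ about $0\in\R^n$. Fix $\phi\in C_c^\infty(B^n(1))$ with $\phi\ge0$ and $\int\phi=1$, and let $f_s:=s^{-n}\phi(\cdot/s)*f$ be the mollification of $f$ at scale $s>0$. For $f,g\in C^{0,\alpha}$ with $\frac12<\alpha<1$, and in particular for log-Lipschitz $f$ and $g$, we define
\begin{equation}\label{eq:product}
f\,\partial_kg:=\lim_{s\to0}f_s\,\partial_kg_s\qquad\text{in the sense of distributions}.
\end{equation}
The limit exists by Lemma \ref{lem:product}, and it is local in $f$ and $g$ because $\phi$ has compact support. This is the product used in \cite{Yao}. Indeed, the latter extends the ordinary product and is continuous in the $C^{0,\beta}$-norms of $f$ and $g$ for $\frac12<\beta<\alpha$, and the mollifications converge in those norms.

\begin{defn}[{\cite[Definition 1.3]{Yao}}]\label{def:inv}
A log-Lipschitz subbundle $\V\le TM$ is \textbf{involutive in the sense of distributions} if, in local coordinates,
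\begin{equation}\label{eq:inv}
\langle\theta,[X,Y]\rangle:=\sum_{k,l=1}^n\big((\theta_lX^k)\,\partial_kY^l-(\theta_lY^k)\,\partial_kX^l\big)=0
\end{equation}
for all log-Lipschitz sections $X,Y$ of $\V$ and all log-Lipschitz $1$-forms $\theta$ that annihilate $\V$.
\end{defn}

We prove both main theorems of \cite{Yao}.

\begin{thm}[{\cite[Theorem 1.4]{Yao}}]\label{thm:big}
Let $\V$ be a log-Lipschitz tangent subbundle of rank $r$ on an $n$-dimensional $C^{1,1}$-manifold $M$, and assume that $\V$ is involutive in the sense of distributions. Given $p\in M$ and $0<\eps<1$, there exist a neighborhood $\Omega$ of $0$ in $\R^r_u\times\R^{n-r}_v$ and a map $\Phi:\Omega\to M$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item\label{it:base} $\Phi(0)=p$;
\item\label{it:reg} $\Phi\in C^{0,1-\eps}(\Omega;M)$, and $\frac{\partial\Phi}{\partial u^j}\in C^{0,1-\eps}(\Omega;TM)$ for $1\le j\le r$;
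\item\label{it:inverse} $\Phi$ is a homeomorphism onto its image, with $\Phi^{-1}\in C^{0,1-\eps}(\Phi(\Omega);\R^n)$;
\item\label{it:span} at each $(u,v)\in\Omega$, the vectors $\frac{\partial\Phi}{\partial u^1},\dots,\frac{\partial\Phi}{\partial u^r}$ are a basis of $\V_{\Phi(u,v)}$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{Yao}}]\label{thm:little}
If in addition $\V$ is little log-Lipschitz, then a single choice of $\Omega$ and $\Phi$ satisfies \ref{it:base}--\ref{it:span} for all $0<\eps<1$.
\end{thm}

Without the additional hypothesis the conclusion of Theorem \ref{thm:little} can fail \cite[Proposition 6.3]{Yao}.

\subsection{Historical remarks and sources of the method}

The Lipschitz case is due to Hartman \cite{Hartman}; see also Simi\'c \cite{Simic} and Rampazzo \cite{Rampazzo}. As Hill and Taylor explain in \cite[Section 2]{HT}, Hartman's key point is that the bracket of the mollifications of two commuting fields tends to zero uniformly, and not just weakly. Luzzatto, T\"ureli and War \cite{LTW} showed that a continuous subbundle is integrable if it has smooth approximations whose failure of involutivity is small compared with an exponential of their derivatives.

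The only earlier proof of Theorems \ref{thm:big} and \ref{thm:little} that we know is Yao's \cite{Yao}; see also the thesis \cite{Thesis}. It defines the bracket in H\"older spaces of negative order, and verifies the condition of \cite{LTW} by Littlewood--Paley theory and Bony's decomposition. It then shows that the rough flows commute, using a formula of Rampazzo and Sussmann \cite{RS} and a stability theorem for log-Lipschitz flows. Finally $\Phi$ and $\Phi^{-1}$ are built by composing these flows. Related results under different hypotheses concern Pfaff systems driven by H\"older signals \cite{ST} and Sobolev fields with bounded divergence \cite{BT}.

We keep from \cite{Hartman,LTW,Yao} the plan of smoothing a commuting basis and weighing its small bracket against a Gronwall factor. The tools with which we carry it out also have precedents. Lemma \ref{lem:product} is a commutator estimate of a known type, going back to Young \cite{Young}; compare \cite{CET} and the reconstruction theorem of \cite{Hairer}. Proving such estimates by treating the smoothing scale as a variable and integrating by parts is a familiar device, see for example \cite{LS}. Integration along rays is a classical proof of the smooth Frobenius theorem \cite[Section 10.9]{Dieudonne}.

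\subsection{Overview of the proof}

Linear algebra gives a local basis $X_1,\dots,X_r$ of $\V$ whose brackets vanish as distributions. There are then three steps.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The commutator $(f\,\partial g)_\delta-f_\delta\,\partial g_\delta$ is unchanged when a constant is added to $f$. To estimate it at a point we may therefore assume that $f$ vanishes there, and then its two terms are separately small. Hence the mollified fields have brackets of size $O(\delta^{1/2})$.
\item We integrate the mollified system $\partial\Psi/\partial u^j=X_j(\Psi)$ along rays in $u$. Its error obeys a linear ODE with forcing $O(\delta^{1/2})$ and growth factor at most $\delta^{-1/4}$. In the limit we obtain a whole leaf through each point.
\item The distance between two leaves satisfies a linear differential inequality. Read forwards it gives the H\"older estimate for $\Phi$, and read backwards it gives the one for $\Phi^{-1}$.
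\end{enumerate}
The proof of the two theorems uses no frequency decomposition, no function space of negative order and no flow of a non-smooth field. It quotes only the basic theory of smooth ODEs, the linear Gronwall inequality and the Arzel\`a--Ascoli theorem. Section \ref{sec:osgood}, which is not needed for them, applies the method to the Osgood problems of \cite[Section 6.3]{Yao}.

The letter $C$ denotes constants that do not depend on the mollification scale or on the points considered.

\section{Mollification of Products and Lie Brackets}

Write $\dot f_s:=\partial f_s/\partial s$. The first derivatives of the kernel $s^{-n}\phi(z/s)$, in $z$ and in $s$, are supported in $B^n(s)$, have integral zero, and have $L^1$-norm at most $C/s$. Therefore
\begin{equation}\label{eq:moll}
|f_s-f|\le\omega_f(s),\qquad |\nabla f_s|+|\dot f_s|\le C\,\frac{\omega_f(s)}s.
\end{equation}

\begin{lem}\label{lem:product}
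Let $f,g\in C^{0,\alpha}(\R^n)$ with $\frac12<\alpha<1$, and let $\partial=\partial_k$. Then the limit \eqref{eq:product} exists, and
\begin{equation}\label{eq:comm}
|(f\,\partial g)_\delta-f_\delta\,\partial g_\delta|\le C\delta^{2\alpha-1}\quad\text{on }\R^n,\qquad\delta>0.
\end{equation}
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(\R^n)$, an integration by parts gives
\[
\frac d{ds}\int\psi\,f_s\,\partial g_s=\int\psi\,\big(\dot f_s\,\partial g_s-\dot g_s\,\partial f_s\big)-\int\dot g_s\,f_s\,\partial\psi .
\]
By \eqref{eq:moll}, with constants that depend on $f$ and $g$ only through their H\"older seminorms,
\begin{equation}\label{eq:ds}
\Big|\frac d{ds}\int\psi\,f_s\,\partial g_s\Big|\le Cs^{2\alpha-2}\|\psi\|_{L^1}+Cs^{\alpha-1}\|f_s\,\partial\psi\|_{L^1}.
\end{equation}
The right side is integrable at $s=0$, so the limit \eqref{eq:product} exists and is a distribution of order at most one.

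Now fix $z$ and $\delta$. Adding a constant to $f$ does not change the left side of \eqref{eq:comm}, so assume $f(z)=0$. On the ball of radius $\delta$ about $z$ we then have
\begin{equation}\label{eq:near}
|f_s|\le C\delta^\alpha\quad(0<s\le\delta),\qquad|f_\delta\,\partial g_\delta|\le C\delta^{2\alpha-1}.
\end{equation}
Take $\psi=\delta^{-n}\phi((z-\cdot)/\delta)$. It is supported in that ball, with $\|\psi\|_{L^1}=1$ and $\|\partial\psi\|_{L^1}\le C/\delta$. Integrating \eqref{eq:ds} over $0<s<\delta$, we get
\[
|(f\,\partial g)_\delta(z)|\le\Big|\int\psi\,f_\delta\,\partial g_\delta\Big|+C\int_0^\delta\big(s^{2\alpha-2}+s^{\alpha-1}\delta^{\alpha-1}\big)\,ds\le C\delta^{2\alpha-1}.
\]
Together with \eqref{eq:near}, this proves \eqref{eq:comm} at $z$.
\end{proof}

In particular the bracket $[X,Y]=(\nabla Y)X-(\nabla X)Y$ of two $C^{0,\alpha}$ vector fields is a distribution.

\begin{cor}\label{cor:bracket}
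Let $X,Y\in C^{0,\alpha}(\R^n;\R^n)$ with $\frac12<\alpha<1$. If $[X,Y]=0$ on $B^n(3R)$, then $|[X_\delta,Y_\delta]|\le C\delta^{2\alpha-1}$ on $B^n(2R)$ for $0<\delta<R$.
\end{cor}

\begin{proof}
On $B^n(2R)$ we have $[X,Y]_\delta=0$. Apply \eqref{eq:comm} to each term of $[X,Y]_\delta-[X_\delta,Y_\delta]$.
\end{proof}

\section{Integral Maps of Commuting Vector Fields}

Fix $0<R\le\frac14$. Let $X:\R^n\to\R^{n\times r}$ be bounded and continuous, and regard its columns $X_1,\dots,X_r$ as vector fields. We give matrices the operator norm and write $\omega:=\omega_X$. An \textbf{integral map} of $X$ is a $C^1$-map $\Psi:B^r(\tau)\to B^n(2R)$ such that
\[
\frac{\partial\Psi}{\partial u^j}=X_j\circ\Psi,\qquad1\le j\le r.
\]

\subsection{Existence: integration along rays}

\begin{prop}\label{prop:exist}
Suppose that $X$ is log-Lipschitz and that $[X_i,X_j]=0$ on $B^n(3R)$ for all $i,j$. Then there is a $\tau_0>0$ such that for every $z\in B^n(R)$, $X$ has an integral map $\Psi$ on $B^r(\tau_0)$ with $\Psi(0)=z$.
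\end{prop}

\begin{proof}
For $0<\delta<R$, let $X_{i,\delta}$ be the mollification of $X_i$. For $u\in\R^r$ consider the bounded smooth vector field $Y:=\sum_iu^iX_{i,\delta}$. By \eqref{eq:moll}, $|\nabla Y|\le C|u|\log\frac1\delta$. So we can fix $\tau_0>0$, independent of $\delta$, such that
\begin{equation}\label{eq:tau0}
|Y|\le R,\qquad|\nabla Y|\le\tfrac14\log\tfrac1\delta\qquad\text{whenever }|u|<\tau_0.
\end{equation}
For such $u$, let $\gamma(t,u)$ solve
\[
\partial_t\gamma=Y(\gamma),\qquad\gamma(0,u)=z,\qquad0\le t\le1.
\]
Then $\gamma$ is smooth and $|\gamma|\le|z|+R<2R$. Fix $j$ and consider the error
\[
W:=\partial_{u^j}\gamma-t\,X_{j,\delta}(\gamma),
\]
which vanishes at $t=0$. With all fields evaluated at $\gamma$,
\begin{equation}\label{eq:W}
\partial_tW=\big(X_{j,\delta}+(\nabla Y)\,\partial_{u^j}\gamma\big)-\big(X_{j,\delta}+t\,(\nabla X_{j,\delta})Y\big)=(\nabla Y)\,W+t\,[X_{j,\delta},Y].
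\end{equation}
The last term is $O(\delta^{1/2})$, by Corollary \ref{cor:bracket} with $\alpha=\frac34$. By \eqref{eq:tau0} and Gronwall's inequality,
\[
|W(1,u)|\le C\delta^{1/2}\exp\big(\tfrac14\log\tfrac1\delta\big)=C\delta^{1/4}.
\]
Thus the maps $\Psi^\delta:=\gamma(1,\cdot)$ satisfy $\Psi^\delta(0)=z$ and
\[
\big|\partial_{u^j}\Psi^\delta-X_j\circ\Psi^\delta\big|\le C\delta^{1/4}+\omega(\delta)\quad\text{on }B^r(\tau_0),\qquad1\le j\le r.
\]
In particular they are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem they converge uniformly to some $\Psi$ along a sequence $\delta\to0$. Their derivatives $\partial_{u^j}\Psi^\delta$ then converge uniformly to $X_j\circ\Psi$, so $\Psi$ is the required integral map.
\end{proof}

\subsection{The distance between two integral maps}

\begin{lem}\label{lem:dist}
Suppose that $\tau,K>0$ and $0<\eta<1$ satisfy
\begin{equation}\label{eq:growth}
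\exp\big(\tau\,\omega(\delta)/\delta\big)\le K\delta^{-\eta},\qquad0<\delta\le1.
\end{equation}
If $\Psi,\tilde\Psi$ are integral maps on $B^r(\tau)$ and $d:=|\Psi-\tilde\Psi|$, then
\[
d(u)\le2K\,d(0)^{1-\eta},\qquad d(0)\le2K\,d(u)^{1-\eta},\qquad u\in B^r(\tau).
\]
\end{lem}

\begin{proof}
Cutting a segment into pieces of length at most $\delta$ shows that $|X(z)-X(z')|\le\frac{\omega(\delta)}\delta(|z-z'|+\delta)$. So the positive Lipschitz function $\rho(t):=d(tu)+\delta$ satisfies $|\rho'|\le\tau\frac{\omega(\delta)}\delta\rho$ almost everywhere on $[0,1]$. By \eqref{eq:growth}, both $\rho(1)/\rho(0)$ and $\rho(0)/\rho(1)$ are at most $K\delta^{-\eta}$. Hence
\[
d(u)\le K\delta^{-\eta}(d(0)+\delta),\qquad d(0)\le K\delta^{-\eta}(d(u)+\delta),\qquad0<\delta\le1.
\]
Since $d<4R\le1$, we may let $\delta\downarrow d(0)$ in the first inequality and $\delta\downarrow d(u)$ in the second.
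\end{proof}

\section{Proofs of the Main Results (Theorems \ref{thm:big} and \ref{thm:little})}\label{sec:proof}

As in the smooth theory, and as in \cite[Lemma 4.1]{Yao}, we first write $\V$ as a graph.

\begin{lem}[Graph basis]\label{lem:basis}
Let $\V$ and $p$ be as in Theorem \ref{thm:big}. There are a chart centered at $p$, a number $0<R\le\frac14$, and a bounded log-Lipschitz map $X=\binom{I_r}{b}:\R^n\to\R^{n\times r}$, such that on $B^n(3R)$ the columns $X_j$ are a basis of $\V$ and satisfy $[X_i,X_j]=0$. If $\V$ is little log-Lipschitz, so is $X$.
\end{lem}

\begin{proof}
In a chart centered at $p$, write a local basis of $\V$ as the columns of an $n\times r$ matrix $Z$. After permuting the coordinates, the upper $r\times r$ block $A$ of $Z$ is invertible near $0$. Put $X:=ZA^{-1}=\binom{I_r}{b}$. Since $X$ is a smooth function of $Z$, it has the regularity of $Z$ near $0$.

For $m>r$, the form $\theta:=dz^m-\sum_{j\le r}X_j^m\,dz^j$ annihilates $\V$. Apply \eqref{eq:inv} to $\theta,X_i,X_j$, which a cutoff turns into global sections without changing them near $p$. Near $p$ the terms with $l\le r$ vanish, because $X_i^l$ and $X_j^l$ are constant. For $l>r$ we have $\theta_l=1$ if $l=m$ and $\theta_l=0$ otherwise. So \eqref{eq:inv} says that the $m$-th component of $[X_i,X_j]$ vanishes near $0$. The first $r$ components vanish trivially.

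Finally, extend $X$ to $\R^n$ by multiplying $b$ by a smooth cutoff equal to $1$ near $0$, and take $R$ small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:big} and \ref{thm:little}]
Work in the chart of Lemma \ref{lem:basis}. For each $v\in B^{n-r}(R)$, Proposition \ref{prop:exist} gives an integral map $\Phi(\cdot,v)$ on $B^r(\tau_0)$ with $\Phi(0,v)=(0,v)$. Then \ref{it:base} and \ref{it:span} hold. Since $X=\binom{I_r}{b}$ is bounded, $\Phi$ is Lipschitz in $u$ uniformly in $v$, and its first $r$ components equal $u$.

Put $\eta:=\eps/2$. We choose $\tau\le\tau_0$ so that \eqref{eq:growth} holds for some $K$.
\begin{itemize}[itemsep=0pt]
\item In Theorem \ref{thm:big}, $\omega(\delta)\le L\delta\log\frac e\delta$ on $(0,1]$ for some $L>0$. Take $\tau:=\min(\tau_0,\eta/L)$.
\item In Theorem \ref{thm:little}, $\tau_0\,\omega(\delta)/\delta$ is at most $\eta\log\frac1\delta$ for small $\delta$, and is bounded for the remaining $\delta$. Take $\tau:=\tau_0$, which does not depend on $\eps$.
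\end{itemize}
Let $\Omega:=B^r(\tau)\times B^{n-r}(R)$. For $(u,v),(u',v')\in\Omega$, set
\[
D:=|\Phi(u,v)-\Phi(u',v')|<1,\qquad d:=|\Phi(u,v)-\Phi(u,v')|.
\]
By the first paragraph, $|u-u'|\le D$ and $|D-d|\le C|u-u'|$, so $d\le CD$. By Lemma \ref{lem:dist}, $d\le C|v-v'|^{1-\eta}$ and $|v-v'|\le Cd^{1-\eta}$. Therefore
\[
D\le C|u-u'|+C|v-v'|^{1-\eta},\qquad|u-u'|+|v-v'|\le CD^{1-\eta}.
\]
So $\Phi$ is injective on $\Omega$, and both $\Phi$ and $\Phi^{-1}$ are $C^{0,1-\eta}$. This gives \ref{it:inverse}. Since $X_j\in C^{0,1-\eta}$, the map $\partial\Phi/\partial u^j=X_j\circ\Phi$ is H\"older continuous with exponent $(1-\eta)^2\ge1-\eps$. This gives \ref{it:reg}.
\end{proof}

By invariance of domain, $\Phi(\Omega)$ is moreover an open neighborhood of $p$.

\section{Further Remarks: The Osgood Case}\label{sec:osgood}

Call a bounded map $f$ \textbf{Osgood} if $\int_0^1ds/\omega_f(s)=\infty$. Yao \cite[Section 6.3]{Yao} asks whether commuting Osgood vector fields have commuting flows, and whether involutive Osgood subbundles are integrable. A fixed mollification scale no longer suffices: for the modulus $s\log\frac1s\log\log\frac1s$, the Gronwall factor already exceeds every power of $1/\delta$. Along a ray, however, the scale is free to vary with time. The idea is similar in spirit to the time-dependent regularity exponents used for transport equations \cite[Chapter 3]{BCD}.

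This answers both questions when the fields have a common Osgood modulus and are of class $C^{0,\alpha}$ with $\alpha>\frac12$. The H\"older hypothesis gives the bracket its meaning, as in \cite[Section 5.2]{Yao}, and we claim nothing without it.

\begin{thm}\label{thm:osgood}
Let $\frac12<\alpha<1$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item\label{it:flows} Proposition \ref{prop:exist} remains true if $X$ is Osgood and $C^{0,\alpha}$ instead of log-Lipschitz. In particular, for $r=2$ we have $e^{tX_1}e^{sX_2}z=e^{sX_2}e^{tX_1}z$ whenever $|z|<R$ and $t^2+s^2<\tau_0^2$.
\item\label{it:frob} Suppose that $\V\le TM$ has local bases whose coefficient matrices are Osgood and $C^{0,\alpha}$, and that \eqref{eq:inv} holds for $C^{0,\alpha}$-sections. Then for each $p\in M$ there is a homeomorphism $\Phi$ from a neighborhood of $0$ onto a neighborhood of $p$, with $\partial_u\Phi$ continuous, that satisfies \ref{it:base} and \ref{it:span} of Theorem \ref{thm:big}.
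\end{enumerate}
\end{thm}

\begin{proof}
\ref{it:flows} We may assume that $X$ is not constant. Then $\omega$, being subadditive with $\omega(0+)=0$, is continuous and positive on $(0,\infty)$. Given $0<\sigma<R$, the Osgood condition allows us to define $\delta:[0,1]\to(0,\sigma]$ by
\[
\int_{\delta(t)}^\sigma\frac{ds}{\omega(s)}=1-t,\qquad\text{so that}\quad\delta'=\omega(\delta),\quad\delta(1)=\sigma.
\]
Define $Y,\gamma,W$ as in the proof of Proposition \ref{prop:exist}, now with $\delta=\delta(t)$. Put $\kappa:=2\alpha-1$. By \eqref{eq:moll} we can fix $\tau_0$, independent of $\sigma$, such that $|Y|\le R$ and $|\nabla Y|\le\kappa\,\omega(\delta)/\delta=\kappa\,\delta'/\delta$ for $|u|<\tau_0$. The right side of \eqref{eq:W} gains the single term $-t\,\delta'\dot X_{j,\delta}$, and $|\dot X_{j,\delta}|\le C\delta^{\alpha-1}$. With Corollary \ref{cor:bracket} we obtain, for almost every $t$,
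\[
|\partial_tW|\le\kappa\frac{\delta'}\delta|W|+C\delta^\kappa+C\delta^{\alpha-1}\delta',\qquad\text{hence}\qquad\partial_t\big(\delta^{-\kappa}|W|\big)\le C+C\delta^{-\alpha}\delta'.
\]
As $W(0,u)=0$ and $\alpha<1$, integration gives $|W(1,u)|\le C\sigma^\kappa$. Letting $\sigma\to0$ produces an integral map $\Psi$ as before. For $r=2$, Osgood's uniqueness theorem for ODEs \cite{Osgood} identifies $\Psi(t,s)$ with both $e^{tX_1}e^{sX_2}z$ and $e^{sX_2}e^{tX_1}z$.

\ref{it:frob} The construction in Lemma \ref{lem:basis} gives a commuting basis $X\in C^{0,\alpha}$ with $\omega(s)\le C(\omega_Z(s)+s)$, where $Z$ is the given basis on a small ball. By subadditivity, either $Z$ is constant or $\omega_Z(s)\ge cs$ on $(0,1]$ for some $c>0$. In both cases $X$ is Osgood, and again we may assume that it is not constant.

Define $\Phi$ as in Section \ref{sec:proof}, using \ref{it:flows} and $\tau=\tau_0$. The function $\rho$ in the proof of Lemma \ref{lem:dist} satisfies $|\rho'|\le\tau_0\,\omega(\rho)$, so
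\[
\Big|\int_{d(0)+\delta}^{d(u)+\delta}\frac{ds}{\omega(s)}\Big|\le\tau_0\qquad\text{for every }\delta>0.
\]
Since $1/\omega$ is not integrable at $0$, we have $d(0)\to0$ if and only if $d(u)\to0$, uniformly in $u$ and in the two integral maps. With this in place of Lemma \ref{lem:dist}, the last paragraph of the proof in Section \ref{sec:proof} shows that $\Phi$ is continuous and injective, with continuous inverse. Its image is open by invariance of domain, and $\partial\Phi/\partial u^j=X_j\circ\Phi$ is continuous.
\end{proof}

\end{document}
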